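\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{hyp}{Hypothesis}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
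\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Char}{char}

\begin{document}
\title[Anticyclotomic Iwasawa theory for Hilbert modular forms]{A short proof of one divisibility in the anticyclotomic main conjecture for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem that the characteristic ideal of the anticyclotomic Selmer group of an ordinary Hilbert modular form of parallel weight divides the square of its theta element. The proof needs no multiplicity one theorem, no form of Ihara's lemma, and no freeness or structure theorem for Selmer groups. As a result, all the hypotheses on residual ramification at primes dividing the level can be dropped.
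\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $F$ be a totally real field of degree $d$. Let $f$ be a Hilbert newform over $F$ of level $\fn$, parallel weight $k=2r+2\geq 2$ and trivial central character, with Hecke eigenvalues $\mathbf a_\fq(f)$. Let $K/F$ be a CM extension and write $\fn=\fn^+\fn^-$, where the primes dividing $\fn^+$ split in $K$ and those dividing $\fn^-$ do not. We work in the definite case:
\begin{equation}\tag{ST}
\fn^-\text{ is square-free, and its number of prime factors is congruent to $d$ modulo $2$.}
\end{equation}
Fix an odd prime $p$ coprime to $\fn$. Let $\cO$ be the ring of integers of a sufficiently large finite extension $E$ of the $p$-adic Hecke field of $f$, with uniformizer $\varpi$. Enlarging $E$ does not affect the divisibility below. We assume
\begin{equation}\tag{ORD}
\mathbf a_v(f)\in\cO^\times\quad\text{for all }v\mid p.
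\end{equation}

Let $\rho$ be the self-dual twist of the Galois representation of $f$, realized on an $\cO$-lattice $T$, and put $A=T\otimes E/\cO$. Thus $\det\rho$ is the cyclotomic character $\epsilon$, and $\tr\rho(\Frob_\fq)=\mathbf a_\fq(f)\N\fq^{-r}$ for $\fq\nmid p\fn$. For $v\mid p$ let $\alpha_v$ be the unit root of $x^2-\mathbf a_v(f)x+\N v^{k-1}$, and let $\chi_v$ be the unramified character with $\chi_v(\Frob_v)=\alpha_v$. By \cite[Theorem 2]{Wi} there is an exact sequence of $G_{F_v}$-modules
\[
0\to F^+_vT\to T\to F^-_vT\to0
\]
in which $F_v^-T$ is free of rank one with character $\delta_v=\chi_v\epsilon^{-r}$. As in \cite{Wa}, we suppose throughout that $\bar\epsilon$ maps the inertia group at each $v\mid p$ onto $\F_p^\times$. This holds whenever $p$ is unramified in $F$.

Fix $\fp\mid p$ unramified in $K$. Let $K_\infty/K$ be the $\Z_p^{[F_\fp:\Q_p]}$-extension inside the ring class fields of $\fp$-power conductor. Put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\cO[[\Gamma]]$. The minimal Selmer group is
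\[
\Sel(K_\infty,A)=\ker\Big\{H^1(K_\infty,A)\to\prod_{w\nmid p}H^1(K_{\infty,w},A)\times\prod_{w\mid p}H^1(K_{\infty,w},F^-_wA)\Big\}.
\]
Its Pontryagin dual $\cX$ is finitely generated over $\Lambda$. Let $\theta_\infty(f)\in\Lambda$ be the theta element of Chida--Hsieh and Hung \cite{CH18,Hu}, recalled in \S\ref{ss:theta}. Its square $L_p(K_\infty,f)$ interpolates the central values $L(f/K,\chi,k/2)$.

\begin{hyp}[PO]
If $k=2$, then $\mathbf a_v(f)^2\not\equiv1\pmod\varpi$ for all $v\mid p$.
\end{hyp}

\begin{mainthm}\label{main}
Suppose that $p>k+1$, that $\bar\rho$ is irreducible, and that $(\mathrm{PO})$ holds. Then
\[
\Char_\Lambda\Sel(K_\infty,A)^\vee\ \big|\ \big(L_p(K_\infty,f)\big).
\]
\end{mainthm}

This contains \cite[Theorem 1]{Wa}, because the first two assumptions follow from the hypothesis $(\mathrm{CR}^+)$ made there. We do not need the rest of $(\mathrm{CR}^+)$, the hypothesis $(\fn^+\text{-DT})$, or Ihara's lemma.

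Three of our standing conventions are used in \cite{Wa} without being repeated in its theorem. There $\fn^-$ is the discriminant of a quaternion algebra, so it is square-free. The root $\alpha_v$ is defined through the Hecke polynomial at every $v\mid p$, so $\fn$ is prime to $p$. The surjectivity of $\bar\epsilon$ on inertia is invoked in the proof of \cite[Lemma 2.9]{Wa}. In this article the last convention and the three assumptions of Theorem~\ref{main} enter the proof only through Lemma~\ref{residual}.

\subsection{Strategy of the proof}
We keep the plan of Bertolini and Darmon \cite{BD05}, in which two reciprocity laws link theta elements to Heegner classes. Three changes shorten it.
\begin{itemize}
\item \emph{Level raising is applied to a functional.} The usual construction identifies a Hecke quotient of the Tate module of a Shimura curve with $T/p^n$, and this requires multiplicity one. We only construct a homomorphism from the Tate module to $T/p^n$, which need not be unique or surjective. The first reciprocity law then comes from a harmonic function on the dual graph of the curve. The second is essentially the definition of the next form. No Taylor--Wiles argument, Hida control theorem or Ihara's lemma is needed.

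\item \emph{The induction stays inside one finite group.} Let $H$ be a finite group of Selmer classes, of exponent $\varpi^a$. We find two primes such that raising the level at both lowers the valuation of the theta element by at least $a$. The two new local conditions cut out a submodule of $H$ of colength at most $2a$, because each is the kernel of a map to a cyclic module. The only global duality used is that the invariants of a Brauer class sum to zero. No freeness theorem, Cassels--Tate pairing, level lowering or result on $\mu$-invariants is needed.

\item \emph{The auxiliary primes are those of Kolyvagin.} Their Frobenius is a complex conjugation, so they always exist. They satisfy $\N\fl\equiv-1\pmod{p^n}$ and so are not admissible in the sense of \cite{BD05,Wa}. The Atkin--Lehner sign at $\fl$ selects the line that admissibility would have provided.
\end{itemize}
Section 2 compares $\cX$ with Selmer groups over $K$. Section 3 expresses $\theta_\infty(f)$ through a form of weight two. Section 4 states the classical facts about Shimura curves that we use. Sections 5 and 6 construct the classes and prove the reciprocity laws, and Section 7 contains the induction. No result of \cite{Wa} is used.

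\subsection{Historical remark}
The method of \cite{BD05} was extended by Pollack--Weston \cite{PW}, Kim--Pollack--Weston \cite{KPW} and Chida--Hsieh \cite{CH15}, and to totally real fields by Longo \cite{Lo}, Van Order \cite{VO} and Wang \cite{Wa}. Howard \cite{Ho} axiomatized the induction, taking the Euler system as given and using self-dual Selmer structures and the Cassels--Tate pairing. The closest earlier work is that of Xie \cite{Xi}, who removed Ihara's lemma from Wang's theorem. The observation that the second reciprocity law need not produce a primitive form is his. His proof keeps the other hypotheses of \cite{Wa} and its multiplicity one theorem. Nekov\'a\v r \cite{Ne12} had earlier used a weak form of level raising, with bounded errors in place of multiplicity one, to prove finiteness of Selmer groups in weight two.

Several ingredients that we reprove are also known. The congruence to weight two in Section 3 is due to Chida--Hsieh \cite{CH15,CH18}. Lemma~\ref{CH} is the argument of Boston--Lenstra--Ribet \cite{BLR}, carried out over a ring. Lemma~\ref{cheb} is Kolyvagin's Chebotarev argument, and applying it to a class of maximal order is familiar from his work \cite{Mc}. Supersingular reduction of Heegner points at Kolyvagin primes appears in \cite{BD99}. Lemma~\ref{criterion} is a form of the criterion of \cite{BD05,Lo}.

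\subsection{Notations and conventions}
Frobenius elements are arithmetic, and local class field theory at $v\mid p$ sends uniformizers to them. We normalize $\ord$ on $\cO$ by $\ord\varpi=1$ and put $T_i=T/\varpi^i$. An element of an $\cO$-module has \emph{order} $\varpi^a$ if its annihilator is $(\varpi^a)$. The characteristic ideal of a non-torsion module is zero.

For an ideal $\mathfrak c$ of $\cO_F$ put $\cO_{\mathfrak c}=\cO_F+\mathfrak c\cO_K$ and $G(\mathfrak c)=K^\times\backslash\widehat K^\times/\widehat F^\times\widehat\cO_{\mathfrak c}^\times$. We identify $G(\mathfrak c)$ with the Galois group of the ring class field $K[\mathfrak c]$, normalizing the global reciprocity map geometrically as in \cite{Wa}. We write $[a]\in\Gamma$ for the image of $a\in\widehat K^\times$, and put $K_m=K_\infty\cap K[\fp^m]$ and $\Gamma_m=\Gal(K_m/K)$. The group $\Gamma$ acts on $\cX$ by $(\gamma x)(s)=x(\gamma s)$. The opposite convention gives an isomorphic module, because complex conjugation preserves the Selmer group and inverts $\Gamma$.

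\section{Selmer groups}

\subsection{Galois cohomology}
The assumptions of Theorem~\ref{main} are in force from now on.

\begin{lm}\label{residual}
\begin{enumerate}
\item $\bar\rho$ is absolutely irreducible, and some $\sigma_0\in G_F$ satisfies $\tr\bar\rho(\sigma_0)=0$ and $\bar\epsilon(\sigma_0)\neq-1$.
\item For $v\mid p$ we have $\bar\delta_v^2\neq1$ and $\bar\delta_v^2\neq\bar\epsilon$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) An odd irreducible representation in odd characteristic is absolutely irreducible. By Dickson's classification, the projective image of $\bar\rho$ contains a Klein four-group or is dihedral. Elements of projective order two have trace zero. In the first case we get elements $\sigma_1,\sigma_2,\sigma_1\sigma_2$ of trace zero, and their determinants cannot all be $-1$. In the second case the elements of trace zero generate $G_F$, while $\bar\epsilon$ has order $p-1>2$.

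(2) On inertia $\bar\delta_v^2=\bar\epsilon^{\,2-k}$, and $\bar\epsilon$ has order $p-1>k$. This proves both claims, except for $\bar\delta_v^2\ne1$ when $k=2$, which is (PO).
\end{proof}

The element $\sigma_0^2\in G_K$ acts on $T_1$ by the scalar $-\bar\epsilon(\sigma_0)\neq1$. Since $K_\infty/K$ is pro-$p$ and $\bar\delta_v^2\ne1$, we get
\begin{equation}\label{H0}
H^0(K_\infty,T_1)=0,\qquad H^0(K_{\infty,w},F_w^-T_1)=0\quad(w\mid p).
\end{equation}
Every continuous character $\xi:\Gamma\to\cO^\times$ is trivial modulo $\varpi$. So for $i\le i'$, multiplication by $\varpi^{i'-i}$ induces an isomorphism
\begin{equation}\label{torsion}
H^1(K,T_i(\xi))\xrightarrow{\ \sim\ }H^1(K,T_{i'}(\xi))[\varpi^i].
\end{equation}
Likewise $H^1(K,T_i(\xi))\simeq H^1(K,A(\xi))[\varpi^i]$.

\subsection{Selmer groups and control}
A class in $H^1(K,M)$, where $M$ is a twist of $T_i$ or $A$, is \emph{ordinary} at $w\mid p$ if its image in $H^1(K_w,F_w^-M)$ is zero.

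\begin{defn}
Let $\xi:\Gamma\to\cO_\xi^\times$ be a continuous character, where $\cO_\xi$ is the ring of integers of a finite extension of $E$, and put $A(\xi^{-1})=A\otimes\cO_\xi(\xi^{-1})$. Let $\Sel_\xi\subset H^1(K,A(\xi^{-1}))$ consist of the classes that are unramified outside $p\fn$, ordinary above $p$, and locally trivial at all $w\mid\fn$.
\end{defn}

\begin{prop}\label{control}
There are a nonzero $h_0\in\Lambda$ and coprime $h_1,h_2\in\Lambda$ such that, whenever $\xi(h_0)\neq0$,
\[
\length(\cX\otimes_{\Lambda,\xi}\cO_\xi)\le\length\Sel_\xi+\ord\xi(h_i)\qquad(i=1,2).
\]
Here lengths and valuations are taken over $\cO_\xi$.
\end{prop}
\begin{proof}
A prime $w\nmid p$ of $K$ is unramified in $K_\infty$; let $\gamma_w\in\Gamma$ be its Frobenius. If $w=\bar w$, then $\gamma_w^2=1$ and so $\gamma_w=1$. If $w\ne\bar w$, then $\gamma_w\neq1$. Otherwise a fixed positive power of $w/\bar w$ would have, for every $m$, a generator of the form $y/\bar y$ congruent to $1$ modulo $\fp^m$. This is impossible, since generators of the form $y/\bar y$ differ by roots of unity in $K$ and none of them equals $1$.

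By \eqref{H0} and inflation--restriction, the dual of $\cX\otimes_\xi\cO_\xi$ is the group of classes in $H^1(K,A(\xi^{-1}))$ whose restriction lies in $\Sel(K_\infty,A)\otimes\cO_\xi$. These classes are unramified outside $p$, trivial at $w\mid\fn^-$, and ordinary above $p$ by \eqref{H0} again. At $w\mid\fn^+$ they localize into
\[
D_w=(C_w\otimes\cO_\xi)/(\gamma_w-\xi(\gamma_w)),\qquad C_w=H^0(K_{\infty,w},A).
\]
It remains to bound the length of $D_w$. Let $P_w$ be the characteristic polynomial of $\gamma_w$ on the Tate module of $C_w$. If $P_w(\xi(\gamma_w))\neq0$, the divisible part of $C_w$ dies in $D_w$. The quotient of $C_w$ by its divisible part is finite and has at most two generators. Choose $t$ such that, for every $w\mid\fn^+$, it is killed by $p^t$ and by $\gamma_w^{p^t}-1$. Then $D_w$ has at most two generators and is killed by $p^t$ and by $\xi(\gamma_w)^{p^t}-1$. So we may take
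\[
h_0=\prod_{w\mid\fn^+}P_w(\gamma_w),\qquad h_1=\prod_{w\mid\fn^+}p^{2t},\qquad h_2=\prod_{w\mid\fn^+}(\gamma_w^{p^t}-1)^2.
\]
Each of these $\gamma_w$ has infinite order, so $h_0\neq0$ and $\varpi\nmid h_2$.
\end{proof}

\subsection{Local cohomology at Kolyvagin primes}\label{ss:kol}
Fix $n\geq2$ and put $R=\cO/p^n=\cO/\varpi^N$. Fix a complex conjugation $c\in G_F$. For $i\le N$ write $T_i=T_i^{+}\oplus T_i^{-}$ for the decomposition into eigenspaces of $c$, both free of rank one. Choose a basis $e_\nu$ of $T_N^\nu$ for each sign $\nu$.

\begin{defn}
A \emph{Kolyvagin prime} is a prime $\fl\nmid p\fn D_{K/F}$ of $F$ whose Frobenius in $\Gal(K(T_N)/F)$ is conjugate to $c$. We fix a place of $\overline F$ above $\fl$ at which it equals $c$.
\end{defn}

Such a prime is inert in $K$ and then splits completely in every $K[p^m]$. Moreover
\begin{equation}\label{kol}
\N\fl+1\equiv\tr\rho(\Frob_\fl)\equiv0\pmod{p^n}.
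\end{equation}
The group $G_{K_\fl}$ acts trivially on $T_N$ and on $\mu_{p^n}$, and characters of $\Gamma$ are trivial on it. For a class $s$ unramified at $\fl$, let $v_\fl(s)\in T_i$ be its value at the Frobenius of $K_\fl$. Put
\[
H^1_\nu(K_\fl,T_i)=\Hom(G_{K_\fl},T_i^\nu)\subset H^1(K_\fl,T_i).
\]
Using $e_\nu$ and a generator of $\mu_{p^n}$, Kummer theory identifies this group with $K_\fl^\times\otimes\cO/\varpi^i$. The valuation of $K_\fl$ then defines $\partial_\fl:H^1_\nu(K_\fl,T_i)\to\cO/\varpi^i$.

Let $\langle\,,\rangle$ be the determinant pairing on $T$, and let $\langle\,,\rangle_w$ be the local Tate pairings it induces. A line in $T_i$ is isotropic, so $H^1_\nu(K_\fl,T_i)$ is isotropic. By local class field theory,
\begin{equation}\label{tate}
\langle\kappa,s\rangle_\fl=\pm\,\partial_\fl(\kappa)\,\langle e_\nu,v_\fl(s)\rangle\qquad\text{for $\kappa\in H^1_\nu(K_\fl,T_i)$ and $s$ unramified.}
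\end{equation}

\section{Automorphic forms on quaternion algebras}

\subsection{Theta elements}\label{ss:theta}
We recall the definition of $\theta_\infty(f)$ from \cite{CH18,Hu}, in $p$-adic coordinates. Let $B\supset K$ be the totally definite quaternion algebra of discriminant $\fn^-$, and let $\cR\supset\cO_K$ be an Eichler order of level $\fn^+$. For $v\mid p$ identify $\cR_v$ with $M_2(\cO_{F,v})$ in such a way that the $\cO_{F,v}$-algebra $\cO_{K,v}$ has a generator of the form $\mat{a_v}{1}{c_v}{d_v}$. Put $\mathbf d(x)=\mat x001$. These choices absorb the constant matrices in the definition of the Gross points, which become the points $a\,\mathbf d(\varpi_\fp^m)$ with $a\in\widehat K^\times$.

Let $L=\bigotimes_{\sigma:F\to E}\cO[X_\sigma,Y_\sigma]_{2r}$, where the subscript denotes homogeneous polynomials of degree $2r$. The group $B_p^\times$ acts on each factor of $L\otimes E$ through $\sigma$, by $(hP)(X,Y)=\det(h)^{-r}P((X,Y)h)$. The line in $L$ fixed by $K_p^\times$ is generated by
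\[
\mathbf v_0=\prod_\sigma\big(X_\sigma^2+\sigma(d_v-a_v)X_\sigma Y_\sigma-\sigma(c_v)Y_\sigma^2\big)^r,
\]
where $v$ is the place induced by $\sigma$. Each quadratic factor is the product of two linear eigenvectors for $K^\times$.

The Jacquet--Langlands transfer of $f$ is an $E$-valued function $f_B(b;P)$ of $b\in\widehat B^\times$, linear in $P\in L\otimes E$, such that
\[
f_B(\gamma bu;\gamma P)=f_B(b;P)\qquad(\gamma\in B^\times,\ u\in\widehat F^\times\widehat\cR^\times).
\]
As a function of $b$ it has $T_\fq$-eigenvalue $\mathbf a_\fq(f)\N\fq^{-r}$ for every $\fq\nmid\fn$. It is scaled so that its $p$-adic avatar $(b,P)\mapsto f_B(b;b_pP)$ is $\cO$-valued on $\widehat B^\times\times L$ and nonzero modulo $\varpi$. We will only use the integrality.

For $v\mid p$ put $\beta_v=\alpha_v\N v^{-r}$, so that the $T_v$-eigenvalue is $\beta_v+\N v/\beta_v$. Define
\[
(\st_vf_B)(b;P)=f_B(b;P)-\beta_v^{-1}f_B\big(b\mat100{\varpi_v};P\big).
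\]
This function is invariant under the Iwahori subgroup at $v$ and has $U_v$-eigenvalue $\beta_v$. Up to a unit, $\theta_\infty(f)$ is the limit of the compatible elements
\[
\theta_m(f)=\beta_\fp^{-m}\sum_{a\in G(\fp^m)}(\st_\fp f_B)\big(a\,\mathbf d(\varpi_\fp^m);\mathbf v_0\big)\,[a]\in\cO[\Gamma_m]\qquad(m\gg0).
\]

\subsection{A congruent form of weight two}
Put
\[
\cU=\widehat F^\times\cdot\big\{u\in\widehat\cR^\times:u_p\equiv\mat xy0x\bmod p^n\text{ for some }x,y\big\}.
\]
For $v\mid p$ and $0\ne x\in\cO_{F,v}$, let $U(x)$ be the Hecke operator of the double coset $\cU\mathbf d(x)\cU=\coprod_{y\bmod x}\mat xy01\cU$. Viewed as a character of $F_v^\times$, the character $\delta_v$ is
\[
\delta_v(x)=N_{F_v/\Q_p}(x)^r\,\beta_v^{\ord_v x}.
\]
For $m\geq n$ put $\zeta=\mathbf d(p^m)\in B_p^\times$. Then $\zeta^{-1}\widehat\cO_{p^m}^\times\zeta\subset\cU$.

\begin{prop}\label{weight2}
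There is a function $g_0:B^\times\backslash\widehat B^\times/\cU\to R$ with $T_\fq g_0=\tr\rho(\Frob_\fq)g_0$ for $\fq\nmid p\fn$ and $U(x)g_0=\delta_v(x)g_0$ for all $v$ and $x$ as above. For all large $m$, the sum $\sum_{a\in G(p^m)}g_0(a\zeta)[a]$ equals $\theta_m(f)$ up to a unit of $R[\Gamma_m]$.
\end{prop}
\begin{proof}
Put $f^\dagger=(\prod_{v\mid p}\st_v)f_B$. Its avatar is integral, because $\N v^r\mat100{\varpi_v}^{-1}$ preserves $L$. Let $P_0=\prod_\sigma X_\sigma^{2r}$ and define
\[
g_0(b)=f^\dagger(b;b_pP_0)\bmod p^n.
\]
The group $\cU_p$ fixes $P_0$ modulo $p^n$, and $\mat xy01P_0=N_{F_v/\Q_p}(x)^rP_0$. This gives the invariance and the eigenvalues of $g_0$.

The formula for $\mathbf v_0$ shows that $p^{mrd}\zeta^{-1}\mathbf v_0\equiv P_0\pmod{p^mL}$. Since $K_p^\times$ fixes $\mathbf v_0$, we get $g_0(a\zeta)\equiv p^{mrd}f^\dagger(a\zeta;\mathbf v_0)\pmod{p^n}$. Put $m_v=\ord_v(p^m)$. Then $p^{mrd}$ is a unit multiple of $\prod_v\beta_v^{-m_v}$, so it suffices to compare $\theta_m(f)$ with
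\[
\Theta=\prod_{v\mid p}\beta_v^{-m_v}\sum_{a\in G(p^m)}f^\dagger(a\zeta;\mathbf v_0)[a].
\]
If $\fp$ is the only prime above $p$, they are equal. In general, for $h\in\prod_{v\mid p,\,v\neq\fp}B_v^\times$ put
\[
\Phi(h)=\beta_\fp^{-m_\fp}\int_{K^\times\widehat F^\times\backslash\widehat K^\times}(\st_\fp f_B)(a\zeta_\fp h;\mathbf v_0)[a]\,da\in E[\Gamma_m],
\]
where the Haar measure has total mass $\#G(\fp^{m_\fp})$. Then $\Phi(1)=\theta_m(f)$. In each variable $h_v$, the function $\Phi$ is a $T_v$-eigenfunction on the Bruhat--Tits tree, and $\Phi(th)=[t]^{-1}\Phi(h)$ for $t\in K_v^\times$.

Fix $v\ne\fp$ and the other variables, and let $y_j$ be the value of $\Phi$ at the vertex $\mathbf d(\varpi_v^j)$. Let $\omega_v=1,-1,0$ according as $v$ is split, inert or ramified in $K$. For $j\ge1$ the stabilizer of the $j$-th vertex in $\cO_{K,v}^\times$ is $(\cO_{F,v}+\varpi_v^j\cO_{K,v})^\times$, which has index $i_v(j)=(\N v-\omega_v)\N v^{j-1}$. So the neighbours of this vertex are the $(j-1)$-st vertex and $\N v$ translates of the $(j+1)$-st by units. The neighbours of the $0$-th vertex are $\N v-\omega_v$ translates of the first by units, together with its own translates by uniformizers $\varpi_w$ at the $1+\omega_v$ primes $w\mid v$ of degree one. As $v$ is unramified in $K_\infty/K$, it follows that
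\begin{align*}
(\beta_v+\N v/\beta_v)\,y_j&=\N v\,y_{j+1}+y_{j-1}\qquad(j\geq1),\\
(\beta_v+\N v/\beta_v)\,y_0&=(\N v-\omega_v)\,y_1+\textstyle\sum_w[\varpi_w]^{-1}y_0.
\end{align*}
By induction on $j\geq1$,
\[
i_v(j)\,\beta_v^{-j}\,(y_j-\beta_v^{-1}y_{j-1})=\mathcal E_v\,y_0,\qquad \mathcal E_v=1-\beta_v^{-1}\textstyle\sum_w[\varpi_w]^{-1}+\omega_v\beta_v^{-2}.
\]
For large $m$ we have $K^\times\cap\widehat F^\times\widehat\cO_{\fp^m}^\times=F^\times$, since for $t$ in this group $t/\bar t$ is a root of unity congruent to $1$ modulo $\fp^m$. Hence $\#G(p^m)=\#G(\fp^{m_\fp})\prod_{v\ne\fp}i_v(m_v)$. Applying the last display in each variable gives $\Theta=\theta_m(f)\prod_{v\neq\fp}\mathcal E_v$.

Modulo the maximal ideal of $\Lambda$ we have $\mathcal E_v\equiv(1-\beta_v^{-1})(1-\omega_v\beta_v^{-1})$. This is nonzero, because $\varpi\mid\beta_v^{-1}$ if $k>2$, and $\beta_v^2\not\equiv1$ if $k=2$ by Lemma~\ref{residual}(2).
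\end{proof}

\section{Shimura curves}

\subsection{Shimura sets, Shimura curves and CM points}
Let $S$ be a finite set of Kolyvagin primes. Let $B_S\supset K$ be the quaternion algebra of discriminant $\fn^-\prod_{\fl\in S}\fl$ that is totally definite if $\#S$ is even, and is split at exactly one fixed real place if $\#S$ is odd. Identify $\widehat B_S$ with $\widehat B$ away from $S$, compatibly with the embeddings of $\widehat K$. Let $\cU_S$ be obtained from $\cU$ by taking $F_\fl^\times\cO_{B_{S,\fl}}^\times$ as the component at each $\fl\in S$. For every Kolyvagin prime $\fl$, the component $\cU_{S,\fl}$ contains $K_\fl^\times$.

If $\#S$ is even, put
\[
X_S=B_S^\times\backslash\widehat B_S^\times/\cU_S,\qquad x_S(a)=[a\zeta]\quad(a\in G(p^m)).
\]
If $\#S$ is odd, let $M_S/F$ be the smooth projective Shimura curve with complex points
\[
B_S^\times\backslash(\mathbf C-\mathbf R)\times\widehat B_S^\times/\cU_S.
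\]
Put $J_S=\Pic^0_{M_S/F}$ and $\mathcal T_S=T_p(J_S)\otimes\cO$. Shimura's reciprocity law says that, for one of the two points $z\in\mathbf C-\mathbf R$ fixed by $K^\times$, the points $[z,b]$ are defined over $K^{\rm ab}$ and $t\in\widehat K^\times$ acts on them by $[z,b]\mapsto[z,tb]$. We put
\[
x_S(a)=[z,a\zeta]\in M_S(K[p^m])\quad(a\in G(p^m)).
\]

A double coset $\coprod_ih_i\cU_S$ acts on divisors by $[b]\mapsto\sum_i[bh_i]$, and hence on $\Z[X_S]$ or on $J_S$. We use the commuting operators $T_\fq$ for $\fq\nmid p\fn$ outside $S$, the operators $U(x)$, and the involutions $w_\fl$ given by a uniformizer of $B_{S,\fl}$ for $\fl\in S$. On $J_S$ they are defined over $F$.

\subsection{Reduction of Shimura curves}
Let $\#S$ be odd. We use the following four classical results. In (S1) and (S2), the identifications are compatible with shrinking the level away from $\fl$ and with right translation by elements of $\widehat B_S^\times$ that are trivial at $\fl$. The corresponding Hecke operators extend to the integral models.

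\begin{enumerate}
\item[(S1)] \emph{Good reduction} \cite[\S\S10--11]{Ca1}, \cite[\S3]{CV}. At a prime $\fq\nmid p\fn$ outside $S$, the curve $M_S$ has good reduction, and $\Frob_\fq^2-T_\fq\Frob_\fq+\N\fq=0$ on $\mathcal T_S$. At a Kolyvagin prime $\fl\notin S$, the supersingular points are rational over the residue field of $K_\fl$ and are identified with $X_{S\cup\{\fl\}}$. The points $[z,b]$ have supersingular reduction.

\item[(S2)] \emph{\v Cerednik--Drinfeld uniformization} \cite{Ce,Va}, \cite[\S1]{Ne12}. Let $\fl\in S$ and $S'=S-\{\fl\}$. Over $K_\fl$ the curve $M_S$ is a disjoint union of Mumford curves. It has a regular split semistable model whose dual graph $\mathcal G$ has vertex set $X_{S'}\times\Z/2$. The neighbours of $(y,j)$, with multiplicity, are the $(y',j+1)$ with $y'$ in $T_\fl y$. The Hecke correspondences away from $\fl$ are finite \'etale and act on the first factor. The involution $w_\fl$ sends $(y,j)$ to $(y,j+1)$, and $\Frob_\fl\in G_{F_\fl}$ acts on $\mathcal G$ as $w_\fl$.

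\item[(S3)] \emph{Uniformization of the Jacobian} \cite{MD}, \cite[\S1.7]{Ne12}. In the situation of (S2), put $Y=H^1(\mathcal G,\Z)$. There is a Hecke- and $G_{F_\fl}$-equivariant surjection $Y\otimes\overline K_\fl^\times\to J_S(\overline K_\fl)$ whose kernel is a lattice with trivial $G_{K_\fl}$-action. In particular $Y\otimes K_\fl^\times\to J_S(K_\fl)$ is surjective. There is a resulting exact sequence
\begin{equation}\label{toric}
0\to Y\otimes\cO(1)\to\mathcal T_S\to\Hom(Y,\cO)\to0.
\end{equation}
By (S2), $\Frob_\fl$ acts as $\N\fl\cdot w_\fl$ on the left term and as $w_\fl$ on the right term.

\item[(S4)] \emph{Galois representations} \cite{Ca2,Wi,Hi}. The module $\mathcal T_S\otimes_\cO\overline\Q_p$ is a direct sum of terms $\rho_\pi\otimes(\pi^{\cU_S})^*$. Here $\pi$ runs over automorphic representations of weight two with trivial central character, and $\rho_\pi$ is two-dimensional with determinant $\epsilon$. Suppose that a nonzero vector of $\pi^{\cU_S}$ is an eigenvector of all the $U(x)$, with $p$-adic units $\psi_v(x)$ as eigenvalues. Then $\rho_\pi|_{G_{F_v}}$ is an extension of $\psi_v$ by $\epsilon\psi_v^{-1}$, and the quotient character $\psi_v$ has finite order on inertia.
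\end{enumerate}

The form of (S2) given here requires the uniformizing groups to be torsion-free, and they are. Indeed, let $\gamma\in B_{S'}^\times$ have finite order modulo $F^\times$ and be conjugate into $\cU_p$ at $p$. Then $\tr(\gamma)^2/\nrd(\gamma)-4$ lies in $p^n\cO_F$ and has all its conjugates in $[-4,0]$. As $p^n>4$ it vanishes, so $\gamma\in F^\times$.

\subsection{Reduction of CM points}

\begin{lm}\label{CM}
Let $\#S$ be odd and let $\fl$ be a Kolyvagin prime. The identifications above can be chosen so that, for some $t\in\widehat K^\times$ and $j\in\Z/2$ independent of $a$:
\begin{enumerate}
\item if $\fl\notin S$, then $x_S(a)$ reduces to the supersingular point $x_{S\cup\{\fl\}}(ta)$;
\item if $\fl\in S$, then $x_S(a)$ reduces to a smooth point of the component $(x_{S-\{\fl\}}(ta),j)$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $S'$ be $S\cup\{\fl\}$ or $S-\{\fl\}$ respectively. The points $[z,b]$ with $b_\fl=1$ are $K_\fl$-rational, however small the level is away from $\fl$. So they reduce to smooth points of the regular models. In the limit over these levels, the reduction of $[z,1]$ determines a class
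\[
[b]\in B_{S'}^\times\backslash\widehat B_{S'}^\times/\widehat F^\times\cU_{S',\fl},
\]
and in case (2) also an element $j$. By equivariance it suffices to represent $[b]$ by some $t\in\widehat K^\times$.

Choose $\tau\in K^\times$ such that $\tau/\bar\tau$ generates $\cO_{K,\fl}$ over $\cO_{F,\fl}$. Right translation by $\tau$ away from $\fl$ fixes $[z,1]$, hence $[b]$. So some $\gamma\in B_{S'}^\times$ equals $b\tau b^{-1}$ modulo the centre away from $\fl$, and lies in $b_\fl\,\cU_{S',\fl}\,b_\fl^{-1}$ at $\fl$. Then $\gamma^2/\nrd\gamma=b(\tau/\bar\tau)b^{-1}$ away from $\fl$. By Skolem--Noether we may change $b$ on the left so that $\gamma^2/\nrd\gamma=\tau/\bar\tau$. Now $b$ centralizes $K$ away from $\fl$, and so lies in $\widehat K^\times$ there.

In case (2), $\tau/\bar\tau$ fixes only one vertex of the tree at $\fl$, so $b_\fl\in\cU_{S',\fl}$. In case (1), $\cU_{S',\fl}$ has index two in $B_{S',\fl}^\times$, and we compose the identification with $w_\fl$ if necessary.
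\end{proof}

\section{Euler system of Heegner points}

In Sections 5 and 6 we fix a character $\xi:\Gamma\to\cO^\times$. We take $m\geq n$ so large that Proposition~\ref{weight2} holds and $\xi\bmod p^n$ factors through $\Gamma_m$.

\subsection{Eigenforms}
A \emph{type} is a finite set $S$ of Kolyvagin primes together with signs $(\nu_\fl)_{\fl\in S}$. Let $I_S$ be the ideal of the Hecke algebra over $\cO$ generated by the elements
\[
T_\fq-\tr\rho(\Frob_\fq)\quad(\fq\nmid p\fn,\ \fq\notin S),\qquad U(x)-\delta_v(x),\qquad w_\fl+\nu_\fl\quad(\fl\in S).
\]

\begin{defn}
If $\#S$ is even, an \emph{eigenform of type $S$} is an $\cO$-linear map $g:\cO[X_S]/I_S\to R$. If $\#S$ is odd, it is an $\cO[G_F]$-linear map $\varphi:\mathcal T_S/I_S\to T_N$.
\end{defn}

These maps are not required to be surjective. For $\#S$ even put
\[
\theta(g)=\sum_{a\in G(p^m)}\xi(a)\,g(x_S(a))\in R.
\]
By Proposition~\ref{weight2}, $g_0$ is an eigenform of type $\emptyset$, and $\theta(g_0)$ is a unit multiple of $\xi(\theta_\infty(f))\bmod p^n$.

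\subsection{Construction of the classes}
Choose $\fq_0\nmid p\fn$ whose Frobenius acts on $T_1$ as $\sigma_0$. It is not a Kolyvagin prime, since $\N\fq_0\not\equiv-1\pmod p$. The operator
\[
\eta=T_{\fq_0}^2-(\N\fq_0+1)^2
\]
is congruent modulo $I_S$ to a unit of $\cO$.

Let $\#S$ be odd. The geometric components of $M_S$ are indexed by $F_+^\times\backslash\widehat F^\times/\nrd(\cU_S)$, a group killed by $2$, and $T_{\fq_0}$ permutes them by a translation. So $\eta$ takes every divisor to one of degree zero on each geometric component. The same holds on the special fibre at a prime of good reduction. For an eigenform $\varphi$ of type $S$ we may therefore put
\[
D=\sum_{a\in\Gal(K[p^m]/K_m)}\eta\,x_S(a)\in J_S(K_m),\qquad
\kappa(\varphi)=\operatorname{Cor}_{K_m/K}\varphi_*\Kum(D)\in H^1(K,T_N(\xi)).
\]
Here $\Kum$ is the Kummer map, and $T_N(\xi)=T_N$ as $G_{K_m}$-modules. A Kolyvagin prime $\fl$ splits completely in $K[p^m]/K$, so
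\begin{equation}\label{loc}
\res_\fl\kappa(\varphi)=\sum_{a\in G(p^m)}\xi(a)\,\varphi_*\Kum(\eta\,x_S(a))\in H^1(K_\fl,T_N).
\end{equation}

\begin{prop}\label{local}
The class $\kappa(\varphi)$ has the following properties.
\begin{enumerate}
\item It is unramified at the primes outside $S$ that do not divide $p\fn$.
\item Its restriction at $\fl\in S$ lies in $H^1_{\nu_\fl}(K_\fl,T_N)$.
\item It is ordinary above $p$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) At such a prime $J_S$ has good reduction and $K_m/K$ is unramified.

(2) By (S3), Kummer classes of points of $J_S(K_\fl)$ come from $H^1(K_\fl,Y\otimes\cO(1))$. On $\varphi(Y\otimes\cO(1))$ the element $\Frob_\fl$ acts as $-\nu_\fl\N\fl=\nu_\fl$, so this module lies in $T_N^{\nu_\fl}$. Now use \eqref{loc}.

(3) Let $\mathcal K$ be a completion of $K_m$ above $v\mid p$. By the double coset formula for corestriction, it suffices to show that $\varphi_*\Kum(P)$ dies in $H^1(\mathcal K,F^-_vT_N)$ for every $P\in J_S(\mathcal K)$.

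The map $\varphi$ factors through the localization $\mathcal T$ of $\mathcal T_S$ at $(\varpi,I_S)$, which is a direct summand. By (S4), $\mathcal T\otimes\overline\Q_p$ is a sum of extensions of characters $\psi_v\equiv\delta_v$ by $\epsilon\psi_v^{-1}$. Let $\mathcal T'\subset\mathcal T$ be the largest submodule on which an open subgroup of inertia acts by $\epsilon$, and put $\mathcal T''=\mathcal T/\mathcal T'$. Then $\mathcal T''$ is torsion-free and potentially unramified. The composition factors of $\mathcal T'/\varpi$ are all $\bar\epsilon\bar\delta_v^{-1}$, and those of $\mathcal T''/\varpi$ are all $\bar\delta_v$. These two characters differ by Lemma~\ref{residual}. Hence $\mathcal T\to F_v^-T_N$ factors through $\mathcal T''$.

Rationally, $\Kum(P)$ lies in the image of the Bloch--Kato exponential \cite[Example 3.11]{BK}. For the potentially unramified representation $\mathcal T''\otimes E$, the source $D_{\rm dR}/\mathrm{Fil}^0$ of the exponential is zero. So the image of $\Kum(P)$ in $H^1(\mathcal K,\mathcal T'')$ is torsion. This group is torsion-free, because $H^0(\mathcal K,\mathcal T''/\varpi)=0$ by \eqref{H0}.
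\end{proof}

\section{Level raising and explicit reciprocity laws}

\subsection{The first explicit reciprocity law}
The following lemma takes the place of multiplicity one.

\begin{lm}\label{CH}
Let $W$ be an $R[G_F]$-module killed by $\sigma^2-\tr\rho(\sigma)\sigma+\det\rho(\sigma)$ for every $\sigma\in G_F$. Then $W\simeq T_N\otimes_RW_0$ for an $R$-module $W_0$ with trivial action.
\end{lm}
\begin{proof}
Let $\mathcal A$ be the quotient of $R[G_F]$ by the two-sided ideal these elements generate. The map $\rho:\mathcal A\to M_2(R)$ is surjective, by Burnside's theorem and Nakayama's lemma. By Morita equivalence it suffices to show that it is injective.

The anti-involution $\sigma^*=\det\rho(\sigma)\sigma^{-1}$ of $R[G_F]$ fixes the generators $\sigma+\sigma^*-\tr\rho(\sigma)$ of the ideal. So it descends to $\mathcal A$, where $y+y^*=\tr\rho(y)$ for all $y$. Let $x\in\ker\rho$. Then $x^*=-x$, and $xy=-(xy)^*=y^*x$ for all $y\in\mathcal A$. Taking $y=x$ gives $x^2=0$, so $\ker\rho$ is a nil ideal. Also
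\[
xyy'=(yy')^*x=y'^*xy=xy'y\qquad(y,y'\in\mathcal A).
\]
Choose $y,y'$ with $\rho(yy'-y'y)=\mat100{-1}$. Then $yy'-y'y$ is a unit, and so $x=0$.
\end{proof}

\begin{thm}[First reciprocity law]\label{first}
Let $g$ be an eigenform of type $S$, with $\#S$ even. Let $\fl\notin S$ be a Kolyvagin prime and let $\nu_\fl$ be either sign. There is an eigenform $\varphi$ of type $S'=S\cup\{\fl\}$ such that $\partial_\fl\kappa(\varphi)=\theta(g)$ up to a unit of $R$.
\end{thm}
\begin{proof}
Define a function on the vertices of the dual graph of $M_{S'}$ at $\fl$ by $\tilde g(y,j)=(-\nu_\fl)^jg(y)$. It is killed by $I_{S'}$. It is also killed by the Laplacian of the graph, since $T_\fl g=0$ and $(\N\fl+1)g=0$ by \eqref{kol}.

Given a line bundle $\mathcal L$ on $M_{S'}\otimes K_\fl^{\rm ur}$, extend it to the regular model and put
\[
\lambda(\mathcal L)=\sum_C\tilde g(C)\deg(\mathcal L|_C)\in R,
\]
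where $C$ runs over the components of the special fibre. Two extensions differ by a vertical divisor, and the intersection matrix of the components is the Laplacian up to sign. So $\lambda$ is well defined. Multidegrees commute with pullback and norm along the finite \'etale maps of (S2), so $\lambda$ is killed by $I_{S'}$. By Lemma~\ref{CM}(2),
\begin{equation}\label{lambda}
\sum_{a\in G(p^m)}\xi(a)\,\lambda(\eta\,x_{S'}(a))=\theta(g)\quad\text{up to a unit.}
\end{equation}

Pull $\lambda$ back to $Y\otimes(K_\fl^{\rm ur})^\times$ by (S3). The unit group of $K_\fl^{\rm ur}$ is $p$-divisible, so the pullback equals $\mu\otimes\ord_\fl$ for a linear form $\mu:(Y\otimes R)/I_{S'}\to R$.

We now extend $\mu$ to $W=\mathcal T_{S'}/(p^n,I_{S'})$. Modulo $p^n$, the operator $\Frob_\fl w_\fl$ acts as $-1$ on the left term of \eqref{toric} and as $+1$ on the right term. Thus $Y\otimes R(1)$ is its $(-1)$-eigenspace, and is a direct summand as a Hecke module. Since $w_\fl=-\nu_\fl$ on $W$, we get
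\[
(Y\otimes R(1))/I_{S'}=W^{\Frob_\fl=\nu_\fl}.
\]
By (S1) and Chebotarev's theorem, Lemma~\ref{CH} applies to $W$. So $W=T_N\otimes W_0$, and the eigenspace above is $T_N^{\nu_\fl}\otimes W_0$. Identify $R(1)$ with $T_N^{\nu_\fl}$ as in \S\ref{ss:kol}. The twist of $\mu$ becomes a map $T_N^{\nu_\fl}\otimes W_0\to T_N^{\nu_\fl}$, necessarily of the form $1\otimes\mu_0$ with $\mu_0:W_0\to R$. Put
\[
\varphi=1\otimes\mu_0:T_N\otimes W_0\to T_N.
\]
This is an eigenform of type $S'$ that extends $\mu$. If $P\in J_{S'}(K_\fl)$ is the image of $u\in Y\otimes K_\fl^\times$, then $\Kum(P)$ is the image of the Kummer class of $u$. Hence
\[
\partial_\fl\,\varphi_*\Kum(P)=(\mu\otimes\ord_\fl)(u)=\lambda(P).
\]
The theorem follows from \eqref{loc} and \eqref{lambda}.
\end{proof}

\subsection{The second explicit reciprocity law}

\begin{thm}[Second reciprocity law]\label{second}
Let $\varphi$ be an eigenform of type $S$, with $\#S$ odd, and let $\fl\notin S$ be a Kolyvagin prime. Suppose that $v_\fl(\kappa(\varphi))$ has order $\varpi^{N-e}$ with $e<N$. There are a sign $\nu_\fl$ and an eigenform $g$ of type $S'=S\cup\{\fl\}$ with $\ord\theta(g)\le e$.
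\end{thm}
\begin{proof}
Consider the homomorphism $v_\fl\circ\varphi_*\circ\Kum:J_S(K_\fl)\to T_N$, which is killed by $I_S$. Reduction modulo $\fl$ is surjective with $p$-divisible kernel. So this homomorphism factors through a map $\lambda$ on the points of $J_S$ over the residue field of $K_\fl$. For a supersingular point $y\in X_{S'}$ put $\mathbf g(y)=\lambda(\eta y)\in T_N$. The function $\mathbf g$ is killed by all the generators of $I_{S'}$ other than the one involving $w_\fl$. By \eqref{loc} and Lemma~\ref{CM}(1),
\[
\sum_{a\in G(p^m)}\xi(a)\,\mathbf g(x_{S'}(a))=v_\fl(\kappa(\varphi))\quad\text{up to a unit.}
\]
So one of the two coordinates $g_1$ of $\mathbf g$ in a basis of $T_N$ has $\ord\theta(g_1)=e$. Write $g_1$ as the sum of its two eigencomponents for $w_\fl$. One of them has the required property.
\end{proof}

\section{Euler system argument}

\subsection{Choice of primes}

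\begin{lm}\label{cheb}
Let $i\le N$ and $s\in H^1(K,T_i(\xi^{\pm1}))$. There are infinitely many Kolyvagin primes $\fl$ at which $s$ is unramified and $v_\fl(s)$ has the same order as $s$.
\end{lm}
\begin{proof}
We may assume that $s\ne0$, and it suffices to detect a multiple of $s$ of order $\varpi$. By \eqref{torsion} we may therefore assume that $s\in H^1(K,T_1)$. Put $K'=K(T_N)$. A suitable $p$-power of $\sigma_0^2$ acts on $T_N$ by a scalar that is not $1$ modulo $\varpi$. It is central in $\Gal(K'/K)$, so $H^1(K'/K,T_1)=0$. Thus $s$ restricts to a nonzero homomorphism on $G_{K'}$.

Write $s=s^++s^-$ for the decomposition under $\Gal(K/F)$. For $h\in G_{K'}$,
\[
s\big((hc)^2\big)=s(h)+s(chc)=(1+c)s^+(h)+(1-c)s^-(h).
\]
The two terms on the right lie in different eigenspaces of $c$. The spans of $s^+(G_{K'})$ and $s^-(G_{K'})$ are $G_F$-stable and not both zero, so one of them is all of $T_1$. Hence $s((hc)^2)\neq0$ for some $h$. By Chebotarev's theorem, infinitely many $\fl$ have Frobenius $hc$ in the Galois closure over $F$ of the extension of $K'$ cut out by $s$. These primes have the required property.
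\end{proof}

\subsection{Bounding the Selmer group}

\begin{thm}\label{bound}
For every continuous $\xi:\Gamma\to\cO_\xi^\times$ we have $\length\Sel_\xi\le2\ord\xi(\theta_\infty(f))$.
\end{thm}
\begin{proof}
Enlarge $\cO$ to $\cO_\xi$. We may assume that $t_0=\ord\xi(\theta_\infty(f))$ is finite, and it suffices to bound the length of a finite submodule $H_0\subset\Sel_\xi$. Cohomology commutes with direct limits. So for some $j\ge1$ we may regard $H_0$ as a submodule of $H^1(K,T_j(\xi^{-1}))$ whose classes, with these coefficients, are unramified outside $p\fn$, ordinary above $p$ and trivial at all $w\mid\fn$. Choose $n\geq 2$ so that $N\geq t_0+j$, and then choose $m$ as in Section 5.

\smallskip
\noindent\emph{Claim. Let $g$ be an eigenform of type $S$, with $\#S$ even and $t=\ord\theta(g)\le t_0$. Let $H\subset H_0$ be a submodule with $\res_\fl H\subset H^1_{\nu_\fl}(K_\fl,T_j)$ for all $\fl\in S$. Then $\length H\le2t$.}
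\smallskip

The theorem is the case $S=\emptyset$, $g=g_0$, $H=H_0$. We prove the claim by induction on $t$. We may assume that $H\neq0$. Let $s\in H$ have maximal order $\varpi^a$, so that $a\geq1$.

\emph{The first prime.} By Lemma~\ref{cheb}, choose $\fl_1\notin S$ such that $v_{\fl_1}(s)$ has order $\varpi^a$. Choose the sign $\nu=\nu_{\fl_1}$ so that $\langle e_\nu,v_{\fl_1}(s)\rangle$ has order $\varpi^a$. Theorem~\ref{first} gives an eigenform $\varphi$ of type $S\cup\{\fl_1\}$ with $\ord\partial_{\fl_1}\kappa(\varphi)=t$. So $\kappa(\varphi)$ has order $\varpi^{N-e}$ for some $0\le e\le t$. By \eqref{torsion} it is the image of a class $\kappa'\in H^1(K,T_{N-e}(\xi))$ under multiplication by $\varpi^e$, and $\ord\partial_{\fl_1}\kappa'=t-e$.

The class $\kappa'$ inherits the three properties of Proposition~\ref{local}. For (1) and (2), this is because the inertia group, respectively $G_{K_\fl}$, acts trivially on $T_N(\xi)$. For (3), it is because $H^1(K_w,F_w^-T_{N-e}(\xi))\to H^1(K_w,F_w^-T_N(\xi))$ is injective by \eqref{H0}.

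Since $N-e\geq j$, we can reduce $\kappa'$ modulo $\varpi^j$ and pair it with $s$. Global class field theory gives $\sum_w\langle\kappa',s\rangle_w=0$. Every term with $w\ne\fl_1$ vanishes:
\begin{itemize}
\item at $w\mid\fn$ the class $s$ is trivial;
\item at $w\mid p$ and at $w\in S$ both classes come from the same isotropic line in $T_j$;
\item at the remaining finite places both classes are unramified, and the infinite places are complex.
\end{itemize}
So the term at $\fl_1$ vanishes too, and \eqref{tate} gives
\begin{equation}\label{drop}
a\le t-e.
\end{equation}
In particular $e<t$. This also settles the case $t=0$, where $H$ must be zero.

\emph{The second prime.} By Lemma~\ref{cheb}, choose $\fl_2\notin S\cup\{\fl_1\}$ such that $v_{\fl_2}(\kappa(\varphi))$ has order $\varpi^{N-e}$. Theorem~\ref{second} gives a sign $\nu_{\fl_2}$ and an eigenform $g'$ of type $S\cup\{\fl_1,\fl_2\}$ with $\ord\theta(g')\le e$. Let $H'$ be the kernel of
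\[
(v_{\fl_1},v_{\fl_2}):H\longrightarrow T_j/T_j^{\nu_{\fl_1}}\oplus T_j/T_j^{\nu_{\fl_2}}.
\]
The target is a sum of two cyclic modules and $\varpi^aH=0$, so $\length H/H'\le2a$. The induction hypothesis applies to $g'$ and $H'$, and gives $\length H'\le2e$. By \eqref{drop},
\[
\length H\le2a+2e\le2t.\qedhere
\]
\end{proof}

\subsection{One divisibility of the main conjecture}

\begin{lm}\label{criterion}
Let $x,y\in\Lambda$. If $|\xi(y)|\le|\xi(x)|$ for all $\cO_\xi$ and all continuous $\xi:\Gamma\to\cO_\xi^\times$, then $x\mid y$.
\end{lm}
\begin{proof}
Identify $\Lambda$ with a power series ring, and the characters with the $\overline\Q_p$-points of the open unit polydisc. We may assume that $x\neq0$. The supremum of a power series on the polydisc is the largest absolute value of its coefficients. So after dividing $x$ and $y$ by the same power of $\varpi$, we may assume that $\varpi\nmid x$.

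After a change of variables and multiplication by a unit, $x$ is a distinguished polynomial in the last variable $Z$. Weierstrass division gives $y=ux+y'$ with $\deg_Zy'<\deg_Zx$. Specialize the other variables at any point. All roots of the specialized $x$ lie in the open unit disc. The inequality near each root forces the specialized $y$, and hence $y'$, to vanish there to at least the same order. So every specialization of $y'$ is zero, and $y'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x$ generate $\Char_\Lambda\cX$, and write $L_p=\theta_\infty(f)^2$. The Fitting ideal of $\cX$ is contained in $(x)$ and commutes with base change. Hence $\ord\xi(x)\le\length(\cX\otimes_\xi\cO_\xi)$. By Proposition~\ref{control} and Theorem~\ref{bound}, for $i=1,2$ and every $\xi$,
\[
|\xi(h_0h_iL_p)|\le|\xi(h_0x)|;
\]
when $\xi(h_0)=0$ both sides are zero. By Lemma~\ref{criterion}, $x$ divides $h_1L_p$ and $h_2L_p$. Since $\Lambda$ is factorial and $h_1,h_2$ are coprime, $x$ divides $L_p$.
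\end{proof}

\end{document}
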